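\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the sharp deviation inequalities for the 2D Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Berman's sharp bound on the moment
generating function of linear statistics of the 2D Coulomb gas at inverse
temperature $\beta\leq1$, with the original hypotheses and the original error
term. Lagrange interpolation at Fekete points reduces the bound to an inequality
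for a single matrix. That inequality is proved by differentiating a Gram
determinant twice and integrating by parts in one complex variable. No envelopes,
weak geodesics or pluripotential theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ unit charges in $\C$ which repel each other logarithmically and are
confined by an exterior potential $V$. At inverse temperature $\beta>0$ their
positions have the law
\[
d\PP:=\frac{1}{Z_{N,\beta}[V]}\,|D(z_1,\dots,z_N)|^{2\beta}
e^{-\beta\sum_iV(z_i)}\,d\lambda^{\otimes N},
\qquad D(z_1,\dots,z_N):=\prod_{i<j}(z_j-z_i),
\]
where $d\lambda$ is Lebesgue measure and the \emph{partition function}
$Z_{N,\beta}[V]$ is the integral that normalizes $\PP$. A function $u$ on $\C$
defines the \emph{linear statistic}
\[
U_N:=\frac1N\sum_{i=1}^Nu(z_i).
\]
Berman \cite{B19} bounded the moment generating function of $U_N$, for every
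$N$, by its large $N$ limit plus an error which does not depend on $u$. The
purpose of this note is to prove his theorem by elementary means.

\subsection{Main results for the Coulomb gas in the plane}

Throughout,
\[
p:=\frac2\beta-1,\qquad\psi_0(z):=\log(1+|z|^2),\qquad
\mu_0:=\pi^{-1}e^{-2\psi_0}d\lambda .
\]
Thus $\mu_0$ is the uniform probability measure on the Riemann sphere $X$.

\subsubsection{Assumptions on the potential and the test function}

A function $\phi:\C\to\,]-\infty,\infty]$ is \emph{admissible} if it is lower
semi-continuous (lsc), $\phi-\psi_0$ is bounded from below and $\{\phi<\infty\}$
is not polar. We take $V=(N+p)\phi$ with $\phi$ admissible. Whenever $\PP$ appears
it is understood that $Z_{N,\beta}[V]\neq0$, so that $\PP$ is defined.

The \emph{weighted energy} of a probability measure $\mu$ on $\C$ is
\[
E_\phi(\mu):=\iint W_\phi\,d\mu\,d\mu,\qquad
W_\phi(z,w):=\tfrac12\left(-\log|z-w|^2+\phi(z)+\phi(w)\right).
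\]
Its infimum $\F(\phi)$ is the \emph{free energy} and its minimizer $\mu_\phi$ is
the \emph{equilibrium measure}. The test function $u$ belongs to the space
$H^1(\C)$ of real functions in $L^2_{loc}$ with
\[
\|u\|_{H^1}^2:=\frac1{4\pi}\int_\C|\nabla u|^2d\lambda<\infty .
\]
Such a function has a well-defined integral $\langle u,\mu\rangle$ against any
$\mu$ of finite energy (Section \ref{sec:energy}), and we set
\[
\F(\phi+u):=\inf_{E_\phi(\mu)<\infty}\left(E_\phi(\mu)+\langle u,\mu\rangle\right),
\qquad\bar u:=\langle u,\mu_\phi\rangle .
\]

\subsubsection{The inequalities}

The error sequence of \cite[Section 5.2]{B19} is
\begin{equation}\label{eq:error}
\epsilon_{N,\beta}[\phi]:=C_{N,\beta}-\F(\phi)
-\frac{\log Z_{N,\beta}[(N+p)\phi]}{\beta N(N+p)},
\end{equation}
where
\[
C_{N,\beta}:=\F(\psi_0)+\frac{\log Z_{N,1}[(N+1)\psi_0]}{N(N+p)}
+\frac{\beta^{-1}-1}{N+p}\log\pi .
\]
It vanishes for the spherical ensemble, that is, for $\beta=1$ and $\phi=\psi_0$.

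\begin{thm}[{\cite[Thm 1.1]{B19}}]\label{thm:main}
Let $0<\beta\leq1$ and let $\phi$ be admissible. For all $N\geq1$ and
$u\in H^1(\C)$,
\[
\frac{1}{\beta N(N+p)}\log\E\left(e^{-\beta N(N+p)U_N}\right)
\leq-\F(\phi+u)+\F(\phi)+\epsilon_{N,\beta}[\phi].
\]
\end{thm}

The sub-Gaussian inequality and the deviation inequality are consequences.

\begin{thm}[{\cite[Thm 1.2]{B19}}]\label{thm:gauss}
Under the same assumptions, for all $t\in\R$,
\[
\frac{1}{\beta N(N+p)}\log\E\left(e^{\beta N(N+p)t(U_N-\bar u)}\right)
\leq\frac{t^2}{2}\|u\|_{H^1}^2+\epsilon_{N,\beta}[\phi].
\]
\end{thm}

\begin{cor}\label{cor:dev}
If moreover $u$ is not constant, then for all $\delta>0$,
\[
\PP\left(|U_N-\bar u|>\delta\right)\leq2\exp\left(-\beta N(N+p)
\Big(\frac{\delta^2}{2\|u\|_{H^1}^2}-\epsilon_{N,\beta}[\phi]\Big)\right).
\]
\end{cor}

(In \cite[Cor 1.3]{B19} the error term is printed with the opposite sign and
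with $N+1$ for $N+p$. The form above is the one that Theorem \ref{thm:gauss}
gives.) We do not treat the extension to Riemann surfaces of higher genus in
\cite[Section 4]{B19}.

\subsection{Comparison with previous results}

\subsubsection{The original proof}

For the spherical ensemble, Theorem \ref{thm:gauss} is a sharp form of Fang's
multi-particle Moser--Trudinger inequality \cite{F}, first proved by Berman
\cite{B09,B12}. The case $N=1$ is Onofri's inequality \cite{O}, and the case
$N=2$ was later studied by Chang and Gui \cite{CG}. None of these results is
used below.

The only proof of Theorem \ref{thm:main} known to us is the one in \cite{B19},
which rests on \cite{B09,B12}. There the potential is replaced by its
subharmonic envelope, and $\F$ is identified with the Monge--Amp\`ere energy of
that envelope. The envelope is then joined to $\psi_0$ by a weak geodesic, which
is a generally non-smooth solution of the homogeneous complex Monge--Amp\`ere
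equation in two variables. Pluripotential theory shows that the geodesic exists,
that it is continuous and that the energy is affine along it. Finally,
Berndtsson's positivity theorem \cite{Be1,Be2}, extended to non-smooth curves,
shows that the logarithm of the partition function is concave along the geodesic.

\subsubsection{What is kept and what is removed}

We keep Berman's idea of bounding a concave function by its tangent at $\psi_0$,
and his reduction to $\beta=1$ by H\"older's inequality. The envelope, the weak
geodesic and the Monge--Amp\`ere energy are all removed. The curve that we use
is smooth and explicit, so concavity is a direct computation. The energy is
replaced by the logarithm of the determinant of a matrix, which is linear along
the curve for trivial reasons.

The individual tools are not new. The curve is a Bergman geodesic in the sense
of \cite{D,PS}. Lemma \ref{lem:dbar} is the one-variable case of H\"ormander's
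estimate \cite{H}, with its usual proof, and the computation of the second
derivative is a special case of Berndtsson's \cite[Thm 2.1]{Be2}. For $N=1$,
Proposition \ref{prop:matrix} says that the Fubini--Study metric minimizes the
quantized Ding functional, whose convexity is well known \cite{BBGZ,T}. See also
\cite{RTZ} for quantized Moser--Trudinger inequalities. The properties of Fekete
points used in Proposition \ref{prop:fekete} go back to Fekete, Leja and Siciak
\cite{ST,Si}. Our contribution is the observation that these tools suffice, and
that they apply directly to an arbitrary lsc potential.

\subsection{Organization}

Section \ref{sec:outline} reduces the key estimate to two propositions. These
are proved in Sections \ref{sec:pot} and \ref{sec:upper}. The results stated
above are deduced in Section \ref{sec:proofs}.

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

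Abbreviate $Z_N[\phi]:=Z_{N,1}[(N+1)\phi]$. The key estimate is
\begin{equation}\label{eq:key}
\frac{1}{N(N+1)}\log\frac{Z_N[\phi]}{Z_N[\psi_0]}\leq-\F(\phi)+\F(\psi_0)
\qquad\text{for every admissible }\phi .
\end{equation}
Let $k\geq1$ be an auxiliary degree, \emph{unrelated to $N$}, and let
$m:\C\to\C^{k+1}$ have the components
\[
m_j(z):=\binom kj^{1/2}z^j,\quad0\leq j\leq k,
\qquad\text{so that}\quad|m|^2=e^{k\psi_0}.
\]
To a matrix $A\in GL(k+1,\C)$ we attach a smooth potential and a number:
\[
\psi_A:=\frac1k\log|Am|^2,\qquad d(A):=\frac{\log|\det A|^2}{k(k+1)} .
\]
Proposition \ref{prop:matrix} is the analog of \eqref{eq:key} for these
potentials:
\[
\frac{1}{N(N+1)}\log\frac{Z_N[\psi_A]}{Z_N[\psi_0]}\leq-d(A).
\]
Proposition \ref{prop:fekete} provides matrices $A_k$ such that, as $k\to\infty$,
\[
\psi_{A_k}\leq\phi+o(1)\ \text{ uniformly on }\C,\qquad
d(A_k)\geq\F(\phi)-\F(\psi_0)-o(1).
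\]
Since $Z_N$ is a decreasing functional, \eqref{eq:key} follows by letting
$k\to\infty$ with $N$ fixed.

\section{Potential theory in the plane}\label{sec:pot}

\subsection{Energies}\label{sec:energy}

We record the classical facts behind the definitions in the introduction. Let
$\phi$ be admissible.

The function $e^{-W_{\psi_0}}$ is the chordal distance on $X$, realized as a
sphere of diameter one. Extend $\phi-\psi_0$ to $\infty$ by its lower limit.
Then $W_\phi$ becomes a lsc kernel on $X\times X$ which is bounded from below and
equals $+\infty$ on the diagonal. In particular, measures of finite energy do not
charge $\infty$. Such measures exist because $\{\phi<\infty\}$ is not polar. Hence
$\F(\phi)$ is finite, and it is attained by weak compactness.

Up to an additive constant, $2W_{\psi_0}$ is the Green function of $X$.
Consequently, for probability measures $\mu,\nu$ with finite energy
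$E_{\psi_0}$, the expression
\[
\|\mu-\nu\|^2:=2\iint W_{\psi_0}\,d(\mu-\nu)\,d(\mu-\nu)
\]
is the square of a Hilbert norm, namely the norm dual to the Dirichlet norm. Thus
\begin{equation}\label{eq:CS}
\left|\langle u,\mu\rangle-\langle u,\nu\rangle\right|
\leq\|u\|_{H^1}\|\mu-\nu\|
\end{equation}
for $u\in C_c^\infty(\C)$, where $\langle u,\mu\rangle:=\int u\,d\mu$. By rotation
invariance, $\int2W_{\psi_0}(z,\cdot)\,d\mu_0=\int\psi_0\,d\mu_0=1$ for all $z$.
Therefore
\begin{equation}\label{eq:half}
E_{\psi_0}(\mu)=\tfrac12+\tfrac12\|\mu-\mu_0\|^2,\qquad\F(\psi_0)=\tfrac12 .
\end{equation}

The Dirichlet norm is conformally invariant and a point has zero capacity. Hence
$H^1(\C)$ is the Sobolev space $H^1(X)$, and $C_c^\infty(\C)$ is dense in it. So
for $u\in H^1(\C)$ there are $u_j\in C_c^\infty(\C)$ with
\begin{equation}\label{eq:approx}
u_j\to u\ \text{ a.e.},\qquad
\delta_j:=\|u_j-u\|_{L^1(\mu_0)}+\|u_j-u\|_{H^1}\to0 .
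\end{equation}
By \eqref{eq:CS} with $\nu=\mu_0$, the limit
$\langle u,\mu\rangle:=\lim_j\langle u_j,\mu\rangle$ exists and does not depend on
the sequence. With this definition \eqref{eq:CS} holds for all $u\in H^1(\C)$.

\subsection{Fekete points}

\begin{prop}\label{prop:fekete}
Let $\phi$ be admissible. There are matrices $A_k\in GL(k+1,\C)$ such that
\[
\psi_{A_k}\leq\phi+\frac{\log(2k+2)}{k},\qquad
\liminf_{k\to\infty}d(A_k)\geq\F(\phi)-\F(\psi_0).
\]
\end{prop}

\begin{proof}
For $x=(x_0,\dots,x_k)\in\C^{k+1}$ put $H_k(x):=\sum_{i\neq j}W_\phi(x_i,x_j)$,
so that
\[
e^{-H_k(x)}=|D(x)|^2e^{-k\sum_j\phi(x_j)}.
\]
This function is bounded and not identically zero. Fix a point $x$ where it is at
least half of its supremum. Let $\ell_0,\dots,\ell_k$ be the Lagrange
interpolation polynomials with nodes $x_0,\dots,x_k$. The polynomials
$s_j:=e^{k\phi(x_j)/2}\ell_j$ form a basis in degree at most $k$, and we define
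$A_k$ by $(s_0,\dots,s_k)^T=A_km$.

\emph{Step 1: the upper bound on $\psi_{A_k}$.} Replacing $x_j$ by $z$ multiplies
$D(x)$ by $\ell_j(z)$. It therefore multiplies $e^{-H_k(x)}$ by
$|s_j(z)|^2e^{-k\phi(z)}$. By the choice of $x$ this factor is at most $2$.
Summing over $j$ gives $|A_km|^2\leq(2k+2)e^{k\phi}$.

\emph{Step 2: the determinant.} The matrix $(s_j(x_i))$ is diagonal with entries
$e^{k\phi(x_j)/2}$, while $(m_j(x_i))$ is a Vandermonde matrix with rescaled
columns. Hence
\[
|\det A_k|^2=e^{H_k(x)}\Big/\prod_{j=0}^k\binom kj,\qquad\text{and}\qquad
\prod_{j=0}^k\binom kj=\prod_{j=1}^k\frac{j^j}{j!}\leq e^{k(k+1)/2}.
\]
Thus $d(A_k)\geq H_k(x)/(k(k+1))-\frac12$. In view of \eqref{eq:half}, it remains
to show that
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\frac{H_k(x)}{k(k+1)}\geq\F(\phi).
\end{equation}
Pass to a subsequence which realizes the lower limit and along which
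$\nu_k:=\frac1{k+1}\sum_j\delta_{x_j}$ converges weakly on $X$ to some $\nu$. For
every $R>0$,
\[
H_k(x)\geq(k+1)^2\iint\min(W_\phi,R)\,d\nu_k\,d\nu_k-(k+1)R .
\]
Let $k\to\infty$, using lower semi-continuity, and then let $R\to\infty$. The
left side of \eqref{eq:liminf} is then seen to be at least
$\iint W_\phi\,d\nu\,d\nu\geq\F(\phi)$.
\end{proof}

\section{Upper bounds on partition functions}\label{sec:upper}

\subsection{Distance to the polynomials}

Let $\Phi$ be a smooth subharmonic function on $\C$ such that $\Phi-(N+1)\psi_0$
is bounded. Write $\langle\cdot,\cdot\rangle_\Phi$ and $\|\cdot\|_\Phi$ for the
scalar product and norm of $L^2(e^{-\Phi}d\lambda)$. Expanding in monomials shows
that the entire functions in this space are exactly the polynomials of degree at
most $N-1$. Let $\Pi$ be the orthogonal projection onto them.

\begin{lem}\label{lem:dbar}
If $f\in L^2(e^{-\Phi}d\lambda)$ is smooth and
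$|f_{\bar z}|^2\leq a\,\Phi_{z\bar z}$ for a continuous function $a\geq0$, then
\[
\|f-\Pi f\|_\Phi^2\leq\int a\,e^{-\Phi}d\lambda .
\]
\end{lem}

\begin{proof}
For $\chi\in C_c^\infty(\C)$ set $T\chi:=\Phi_z\chi-\chi_z$. Integration by parts
gives $\langle g,T\chi\rangle_\Phi=\langle g_{\bar z},\chi\rangle_\Phi$. By Weyl's
lemma, a function $g\in L^2(e^{-\Phi}d\lambda)$ is thus orthogonal to the range of
$T$ if and only if it is entire. So the range of $T$ is a dense subspace of
$\ker\Pi$. Since $(T\chi)_{\bar z}=\Phi_{z\bar z}\chi+T(\chi_{\bar z})$, we have
\[
\|T\chi\|_\Phi^2=\langle(T\chi)_{\bar z},\chi\rangle_\Phi
=\int\Phi_{z\bar z}|\chi|^2e^{-\Phi}d\lambda+\|\chi_{\bar z}\|_\Phi^2 .
\]
The Cauchy--Schwarz inequality now yields
\[
|\langle f-\Pi f,T\chi\rangle_\Phi|^2=|\langle f_{\bar z},\chi\rangle_\Phi|^2
\leq\|T\chi\|_\Phi^2\int a\,e^{-\Phi}d\lambda ,
\]
and we conclude by letting $T\chi\to f-\Pi f$.
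\end{proof}

\subsection{Potentials defined by a matrix}

\begin{prop}\label{prop:matrix}
For all $N,k\geq1$ and $A\in GL(k+1,\C)$,
\[
\frac{1}{N(N+1)}\log\frac{Z_N[\psi_A]}{Z_N[\psi_0]}\leq-d(A).
\]
\end{prop}

\begin{proof}
Write $A^*A=e^B$ with $B$ Hermitian, so that $\tr B=\log|\det A|^2$. For
$t\in[0,1]$ set
\[
v:=e^{tB/2}m,\qquad c:=\frac{N+1}{k},\qquad\Phi:=c\log|v|^2,\qquad
L(t):=\log Z_{N,1}[\Phi].
\]
Then $\Phi=(N+1)\psi_0$ at $t=0$ and $\Phi=(N+1)\psi_A$ at $t=1$. It suffices to
prove that $L$ is concave and that $L'(0)=-N(N+1)d(A)$.

Dots will denote derivatives in $t$. Let $\xi$ and $\eta$ be the components of
$Bv/|v|$ and $v_z/|v|$ orthogonal to $v$ in $\C^{k+1}$. Differentiation gives
\[
\dot\Phi=c\,\frac{\langle Bv,v\rangle}{|v|^2},\qquad\ddot\Phi=c|\xi|^2,\qquad
\Phi_{z\bar z}=c|\eta|^2,\qquad\dot\Phi_{\bar z}=c\langle\xi,\eta\rangle .
\]
In particular $\Phi$ is subharmonic and
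\begin{equation}\label{eq:levi}
|\dot\Phi_{\bar z}|^2\leq\ddot\Phi\,\Phi_{z\bar z}.
\end{equation}
The functions $\Phi-(N+1)\psi_0$, $\dot\Phi$ and $\ddot\Phi$ are bounded on
$[0,1]\times\C$, so we may differentiate under the integral sign.

Expanding the Vandermonde determinant $D$ shows that
$Z_{N,1}[\Phi]=N!\det\left(\langle z^i,z^j\rangle_\Phi\right)_{0\leq i,j<N}$.
Hence $L=\log\det G+\text{const}$, where $G=(\langle q_i,q_j\rangle_\Phi)$ is the
Gram matrix of any fixed basis $q_1,\dots,q_N$ of the polynomials of degree at
most $N-1$.

\emph{Step 1: concavity.} Choose the basis to be orthonormal at the given value
of $t$. At that value $G=I$ and
$\dot G_{ij}=-\langle\dot\Phi q_i,q_j\rangle_\Phi$, so
\begin{align*}
L''=\tr\ddot G-\tr\dot G^2
&=\sum_i\left(\int(\dot\Phi^2-\ddot\Phi)|q_i|^2e^{-\Phi}d\lambda
-\|\Pi(\dot\Phi q_i)\|_\Phi^2\right)\\
&=\sum_i\left(\|\dot\Phi q_i-\Pi(\dot\Phi q_i)\|_\Phi^2
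-\int\ddot\Phi\,|q_i|^2e^{-\Phi}d\lambda\right).
\end{align*}
By \eqref{eq:levi}, Lemma \ref{lem:dbar} applies with $f=\dot\Phi q_i$ and
$a=\ddot\Phi|q_i|^2$. Every term of the last sum is therefore non-positive.

\emph{Step 2: the derivative at $t=0$.} In polar coordinates, the Beta integral
gives
\begin{equation}\label{eq:beta}
\int\frac{m_i\overline{m_j}}{|m|^2}\,d\mu_0=\frac{\delta_{ij}}{k+1}.
\end{equation}
The same identity with $N-1$ in place of $k$ shows that the polynomials
$q_{j+1}=(N/\pi)^{1/2}\binom{N-1}{j}^{1/2}z^j$, $0\leq j<N$, are orthonormal at
$t=0$. They satisfy $\sum_i|q_i|^2e^{-\Phi}d\lambda=N\mu_0$. Hence, by
\eqref{eq:beta},
\[
L'(0)=\tr\dot G=-Nc\int\frac{\langle Bm,m\rangle}{|m|^2}\,d\mu_0
=-\frac{N(N+1)}{k(k+1)}\tr B=-N(N+1)d(A).\qedhere
\]
\end{proof}

\section{The Coulomb gas in the plane}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\kappa:=\beta N(N+p)$. We have
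\[
\E\left(e^{-\kappa U_N}\right)
=\frac{Z_{N,\beta}[(N+p)(\phi+u)]}{Z_{N,\beta}[(N+p)\phi]} .
\]
By the definition \eqref{eq:error} of the error term, the theorem therefore
amounts to
\begin{equation}\label{eq:goal}
\kappa^{-1}\log Z_{N,\beta}[(N+p)(\phi+u)]\leq-\F(\phi+u)+C_{N,\beta}.
\end{equation}
We prove this for every admissible $\phi$ and every $u\in H^1(\C)$.

\emph{Step 1: $\beta=1$ and $u=0$.} Take $A_k$ from Proposition
\ref{prop:fekete}. Monotonicity of $Z_N$ and Proposition \ref{prop:matrix} give
\[
\frac{1}{N(N+1)}\log\frac{Z_N[\phi]}{Z_N[\psi_0]}
\leq-d(A_k)+\frac{\log(2k+2)}{k}.
\]
Letting $k\to\infty$ proves \eqref{eq:key}, which is \eqref{eq:goal} in this case.

\emph{Step 2: $\beta\leq1$ and $u=0$.} Since
$\beta(N+p)=\beta(N+1)+2(1-\beta)$, the integrand of $Z_{N,\beta}[(N+p)\phi]$ is
\[
\left(|D|^2e^{-(N+1)\sum_i\phi(z_i)}\right)^\beta
\left(e^{-2\sum_i\phi(z_i)}\right)^{1-\beta}.
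\]
By H\"older's inequality,
$Z_{N,\beta}[(N+p)\phi]\leq Z_N[\phi]^\beta Z_1[\phi]^{N(1-\beta)}$. Apply
\eqref{eq:key} with $N$ particles and with one particle. As $Z_1[\psi_0]=\pi$ and
$\beta N(N+1)+2N(1-\beta)=\kappa$, we obtain
\[
\log Z_{N,\beta}[(N+p)\phi]\leq\kappa\left(\F(\psi_0)-\F(\phi)\right)
+\beta\log Z_N[\psi_0]+N(1-\beta)\log\pi .
\]
The right side equals $\kappa(-\F(\phi)+C_{N,\beta})$.

\emph{Step 3: general $u$.} Take $u_j$ and $\delta_j$ as in \eqref{eq:approx}.
Each $\phi+u_j$ is admissible, so \eqref{eq:goal} holds for $u_j$ by Step 2. By
Fatou's lemma it is enough to show that
$\liminf_j\F(\phi+u_j)\geq\F(\phi+u)$.

Let $E_\phi(\mu)<\infty$, and put $r:=\|\mu-\mu_0\|$ and
$I(\mu):=E_\phi(\mu)+\langle u,\mu\rangle$. By \eqref{eq:CS} and \eqref{eq:half}
there are constants $C,C'$ independent of $\mu$ such that
\[
I(\mu)\geq\tfrac12r^2-C(1+r)\geq1+r-C' .
\]
In particular $\F(\phi+u)=\inf I$ is finite. Using \eqref{eq:CS} again,
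\[
E_\phi(\mu)+\langle u_j,\mu\rangle\geq I(\mu)-\delta_j(1+r)
\geq(1-\delta_j)I(\mu)-C'\delta_j .
\]
Once $\delta_j<1$, taking the infimum over $\mu$ gives
$\F(\phi+u_j)\geq(1-\delta_j)\F(\phi+u)-C'\delta_j$. This completes the proof.
\qed

\subsection{Proof of Theorem \ref{thm:gauss}}

Let $E_\phi(\mu)<\infty$ and $r:=\|\mu-\mu_\phi\|$. Since $E_\phi$ is quadratic,
for $0<s<1$ we have
\[
\F(\phi)\leq E_\phi\left((1-s)\mu_\phi+s\mu\right)
=(1-s)\F(\phi)+sE_\phi(\mu)-\tfrac12s(1-s)r^2 .
\]
Subtracting $\F(\phi)$, dividing by $s$ and letting $s\to0$ gives
$E_\phi(\mu)\geq\F(\phi)+\frac12r^2$. Together with \eqref{eq:CS}, this yields
\[
E_\phi(\mu)-t\langle u,\mu\rangle
\geq\F(\phi)-t\bar u+\tfrac12r^2-|t|\,\|u\|_{H^1}\,r
\geq\F(\phi)-t\bar u-\tfrac12t^2\|u\|_{H^1}^2 .
\]
Thus $-\F(\phi-tu)+\F(\phi)\leq t\bar u+\frac12t^2\|u\|_{H^1}^2$. Now apply
Theorem \ref{thm:main} to $-tu$. \qed

\subsection{Proof of Corollary \ref{cor:dev}}

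Apply Markov's inequality to $e^{\kappa t(U_N-\bar u)}$ with
$t=\pm\delta/\|u\|_{H^1}^2$, and use Theorem \ref{thm:gauss}. \qed

\end{document}
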